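\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\card}{card}

\begin{document}

\title{Embedding finite lattices into small partition lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every lattice with $n\geq2$ elements is a $0,1$-sublattice of the lattice of all equivalence relations on a set of at most $n^{160n}$ points, and that $2^{\lfloor(n+3)/5\rfloor}$ points may be necessary. Hence the worst-case size of the set in the Pudl\'ak--T\r{u}ma Theorem is $2^{n^{1+o(1)}}$. For lattices whose elements have at most $\Delta$ upper covers, with $\Delta\geq3$ fixed, it is $2^{\Theta(n)}$. The construction is explicit, and it gives a short new proof of the Pudl\'ak--T\r{u}ma Theorem itself.
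\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

By a theorem of Whitman~\cite{Whit}, any lattice~$L$ is a sublattice of the lattice~$\Eq\Omega$ of equivalence relations on a suitable set~$\Omega$. How small can~$\Omega$ be? For infinite~$L$, J\'onsson's proof~\cite{Jons} uses only $\card L$ points. An infinite set can even carry far larger lattices: answering a question of Bergman (see~\cite{Berg}), Wehrung~\cite{Wehr} showed that $\Eq\Omega$ contains a coproduct of $2^{\card\Omega}$ copies of itself. These arguments add points infinitely often, so they say nothing about finite sets. That a finite set suffices for a finite lattice was proved three decades after Whitman's paper, by Pudl\'ak and T\r{u}ma~\cite{PuTu}. (A recent preprint~\cite{FLRP} announces that one cannot, in general, go further and obtain the whole congruence lattice of a finite algebra.)

Pudl\'ak and T\r{u}ma end their paper by raising the question of size. They observe that their proof does not even decide whether the dual of the partition lattice on four points can be represented on $2^{1000}$ points. That particular lattice is covered by a construction of Kurzweil~\cite{Kurz}, and the least size of a representation was studied by Peele~\cite{Peel}. For arbitrary $n$-element lattices, however, we know of no published upper bound of elementary growth, and of no published lower bound that is superpolynomial in~$n$. Denote by~$M(n)$ the least number of points that suffices for all $n$-element lattices. We prove that
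 \[
 2^{\lfloor(n+3)/5\rfloor}\leq M(n)\leq n^{160n}\,,\quad\text{for all }n\geq2
 \]
(Corollary~\ref{C:Main}). This determines $\log M(n)$ up to a factor of order $\log n$. When the number of upper covers of each element is bounded, we remove that factor as well (Theorem~\ref{T:Bounded}). We have not tried to optimize the constants.

Here is an outline of the construction. A point of~$\Omega$ assigns values to $O(n)$ registers, each of which has polynomially many values. Every register has a color in~$L$, and the equivalence relation attached to $x\in L$ lets us change the registers of color at most~$x$. This alone preserves meets but not joins. To repair the joins we add reversible rewriting rules, available in all of the relations. If $c\leq a\vee b$, then the registers of colors~$a$ and~$b$ can use the rules to drive a clock of color $a\vee b$, which in turn overwrites the register of color~$c$. Unrestricted use of the rules could destroy the meets, so we keep only those assignments around which the applicable rules are arranged as a forest. The forest restores the meets (Lemma~\ref{L:Meet}). It is also so small that there is always room for one more rule, and this saves the joins (Lemma~\ref{L:Task}). All pairs with the same join share one clock, which keeps the number of registers linear.

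Producing joins by alternating paths goes back to J\'onsson, and forcing an inclusion by means of a twisted cycle is an idea of Pudl\'ak and T\r{u}ma. Our words ``event'' and ``firing'' are borrowed from the theory of Petri nets. The proofs below use none of the results just cited.

The lower bound comes from Example~\ref{Ex:Lower}, a family of lattices in which every five additional elements force the number of points to double.

\section{Basic concepts}\label{S:Basic}

Our lattice terminology follows~\cite{GLT2}. Let $\theta\in\Eq\Omega$. The relations above~$\theta$ form a lattice isomorphic to $\Eq(\Omega/\theta)$. If~$B$ is a block of~$\theta$, then restriction to~$B$ is a lattice homomorphism from the lattice of relations below~$\theta$ to~$\Eq B$.

For a finite lattice~$L$, let~$\mu(L)$ be the least cardinality of a nonempty set~$\Omega$ such that~$L$ embeds into~$\Eq\Omega$. Thus~$M(n)$ is the maximum of~$\mu(L)$ over all lattices with~$n$ elements.

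Graphs are finite. They may have parallel edges, and two parallel edges count as a cycle. We use two facts about forests. First, a forest has no infinite walk that never immediately retraces an edge. Second, suppose that the edges of a tree are oriented, and consider a walk from~$a$ to~$b$. For each edge, the number of forward traversals minus the number of backward traversals is $1$, $-1$, or~$0$, according as the unique path from~$a$ to~$b$ uses that edge forward, backward, or not at all.

The following lemma is folklore; compare \cite[Lemma~2.1]{BEZ}.

\begin{lemma}\label{L:Covers}
Let~$D$ be a lower subset of a finite lattice. Suppose that $a\vee b\in D$ whenever $a,b\in D$ cover a common element. Then~$D$ is closed under binary joins.
\end{lemma}

\begin{proof}
We show, by downward induction on~$z$, that $a\vee b\in D$ for all $a,b\in D$ above~$z$. We may assume that $a,b>z$. Pick upper covers $a_1\leq a$ and $b_1\leq b$ of~$z$. Then $a_1\vee b_1\in D$. The induction hypothesis at~$a_1$, applied to~$a$ and $a_1\vee b_1$, gives $a\vee b_1\in D$. The induction hypothesis at~$b_1$, applied to $a\vee b_1$ and~$b$, gives $a\vee b\in D$.
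\end{proof}

\section{The tame states of a network}\label{S:States}

\begin{definition}\label{D:Network}
A \emph{network} over a finite lattice~$L$ consists of a finite set of \emph{registers}, each of which is either a \emph{cell} or a \emph{clock}, a \emph{color} $\chi(i)\in L$ for each register~$i$, and a set of \emph{tasks}. A task is a triple $(t,S,c)$, where~$t$ is a clock, $S$ is a set of one or two cells (the \emph{sponsors}), and $c\notin S$ is a cell (the \emph{target}), such that
 \begin{equation}\label{Eq:Task}
 \chi(c)\leq\chi(t)=\bigvee\chi[S]\,.
 \end{equation}
We require the following.
\begin{itemize}
\item[(N1)] Every element of~$L$ is the color of a cell, and every clock occurs in a task.

\item[(N2)] Let $x,y\in L$. Suppose that a set~$C$ of cells contains all cells of color at most~$x$, all cells of color at most~$y$, and the target of every task whose sponsors all belong to~$C$. Then~$C$ contains all cells of color at most $x\vee y$.
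\end{itemize}
The network has \emph{degree at most~$d$} if each register occurs in at most~$d$ tasks.
\end{definition}

In this section and the next we fix a network of degree at most~$d$, where $d\geq1$, and we put
 \[
 q=40d^2\,,\qquad Q=\set{1,\dots,q}\,,\qquad m=(5dq^3)^2\,.
 \]

A \emph{label} is a quadruple $\ell=(\tau,v,v',\eps)$, where~$\tau$ is a task, $v$ and~$v'$ are distinct elements of~$Q$, and $\eps\in\set{0,1}$. We say that~$\ell$ \emph{mentions}~$v$ and~$v'$. The clock, sponsors, and target of~$\ell$ are those of~$\tau$. The \emph{participants} of~$\ell$ are its sponsors, together with its target in case $\eps=0$.

Each register has a set of \emph{values}.
\begin{itemize}
\item The values of a cell~$c$ are~$q$ \emph{blanks}, together with the \emph{names} $(\ell,j,-)$ and $(\ell,j,+)$, where $j\in Q$ and~$\ell$ is a label in whose task~$c$ occurs. There are at most $q+4dq^3\leq5dq^3$ of them.

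\item The values of a clock are the pairs $(v,p)\in Q\times\ZZ/m\ZZ$. We call~$p$ the \emph{counter}.
\end{itemize}
So no register has more than $25d^2q^7\leq q^8$ values. For each cell~$c$, fix a map $p\mapsto(\alpha_c(p),\beta_c(p))$ from $\ZZ/m\ZZ$ \emph{onto} the set of ordered pairs of distinct values of~$c$. A \emph{state} is a family~$w$ that assigns a value~$w_i$ to each register~$i$.

An \emph{event} is a pair $e=(\ell,p)$, where $\ell=(\tau,v,v',\eps)$ is a label and $p\in\ZZ/m\ZZ$. It inherits its clock, sponsors, target, and participants from~$\ell$. The event~$e$ has the following \emph{steps}, each of which is an arrow between two distinct values of one register:
\begin{itemize}
\item the \emph{clock step} $(v,p)\to(v',p+\eps)$, at its clock;

\item the \emph{naming steps} $(\ell,j,-)\to(\ell,j,+)$, for $j\in Q$, at each participant;

\item if $\eps=0$, the \emph{writing step} $\alpha_c(p)\to\beta_c(p)$, at its target~$c$.
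\end{itemize}
Steps of different events, or of different kinds, are regarded as different even if they have the same ends. Names do not record the counter. This is what allows every pair of values of a target to be joined by a writing step, without any circularity in the counting.

A state~$w'$ is obtained from a state~$w$ by \emph{firing~$e$ forward} if $w_i\to w'_i$ is a step of~$e$ at~$i$ whenever~$i$ is the clock or a participant of~$e$, while $w_i=w'_i$ at all other registers. Then~$w$ is obtained from~$w'$ by \emph{firing~$e$ backward}.

A \emph{box} is a family~$K$ that assigns a set~$K_i$ of values to each register~$i$. A state~$w$ \emph{lies in}~$K$ if $w_i\in K_i$ for all~$i$. A label~$\ell$ \emph{has a name in}~$K$ if some~$K_c$ contains a name of the form $(\ell,j,\pm)$. An event with clock~$t$ is \emph{active} in~$K$ if its clock step has an end in~$K_t$ and, for \emph{at least one} sponsor~$s$, one of its naming steps at~$s$ has an end in~$K_s$. A step at a register~$i$ is \emph{active} if it belongs to an active event and has an end in~$K_i$. The box is \emph{closed} if each active step, at any register~$i$, has both ends in~$K_i$.

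The \emph{incidence graph} of~$K$ has the registers and the active events as its vertices. It has one edge between~$e$ and~$i$ for each active step of~$e$ at~$i$.

\begin{definition}\label{D:Tame}
A box~$K$ is \emph{tame} if it is closed and the following hold.
\begin{itemize}
\item[(T1)] For each register~$i$, the active steps at~$i$ are the edges of a forest on~$K_i$.

\item[(T2)] The incidence graph of~$K$ is a forest.

\item[(T3)] For each clock~$t$, distinct elements of~$K_t$ have distinct first coordinates.
\end{itemize}
A state is \emph{tame} if it lies in a tame box. We denote by~$\Omega$ the set of all tame states.
\end{definition}

Whatever is active in a box is active in every larger box. Hence a closed box contained in a tame box is tame. We also record a direct consequence of the form of the clock steps:
 \begin{equation}\label{Eq:Unique}
 \parbox{.8\textwidth}{if a box satisfies (T3) and contains both ends of the clock step of~$e$, then no other event with the same label as~$e$ is active in it.}
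 \end{equation}

Let~$w$ be a tame state. Start with the box of singletons~$\set{w_i}$ and, as long as possible, add the missing end of an active step. This yields the least closed box in which~$w$ lies. We denote it by~$K(w)$. It is tame, and by construction each $K(w)_i$ is a \emph{tree}, whose edges are the active steps at~$i$.

Put $K=K(w)$. A value of a cell~$c$ is \emph{fresh} for~$w$ if it does not belong to~$K_c$ and is not an end of the writing step of any active event with target~$c$. A number $v\in Q$ is \emph{fresh} for~$w$ at a clock~$t$ if it is not the first coordinate of an element of~$K_t$, and is not mentioned by any label with clock~$t$ that has a name in~$K$.

\begin{lemma}\label{L:Fresh}
Let~$w$ be a tame state. Each cell has at most $6d^2$ values that are not fresh for~$w$. At each clock, at most $15d^2$ elements of~$Q$ are not fresh for~$w$.
\end{lemma}

\begin{proof}
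Put $K=K(w)$. Every active event is adjacent to its clock in the incidence graph. So, by~(T2), the events of a given clock have in total at most one active step at a given cell. It follows that there are at most~$d$ active steps at a cell~$c$, whence $\card K_c\leq d+1$. Every active event has an active step at a sponsor, and the tasks of a clock~$t$ have at most~$2d$ sponsors in all. So~$t$ has at most~$2d$ active events, and $\card K_t\leq2d+1$.

A cell~$c$ is therefore the target of at most $2d^2$ active events, and at most $4d^2+d+1\leq6d^2$ of its values are not fresh. The names of labels with clock~$t$ are values of at most~$3d$ cells. Thus at most $2d+1+2\cdot3d(d+1)\leq15d^2$ numbers are not fresh at~$t$.
\end{proof}

As $q>30d^2$, any two tame states have a common fresh blank at each cell, and a common fresh number at each clock.

\begin{lemma}\label{L:OneByOne}
Let~$w$ and~$w'$ be tame states that agree outside a set~$I$ of registers. Then one can pass from~$w$ to~$w'$ through tame states, changing one register of~$I$ at a time.
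\end{lemma}

\begin{proof}
For each $i\in I$, pick a value~$\gamma_i$ as follows. If~$i$ is a cell, let~$\gamma_i$ be a blank that is fresh for both~$w$ and~$w'$. If~$i$ is a clock, let $\gamma_i=(v,0)$, where~$v$ is fresh at~$i$ for both states.

Let $J\subseteq I$, and let~$H$ be obtained from $K=K(w)$ by replacing~$K_i$ with~$\set{\gamma_i}$ for each $i\in J$. Consider an event that is active in~$H$. A name that witnesses this is not a blank, so it belongs to~$K$. By freshness, the clock of the event is not in~$J$. Hence the event is active in~$K$, and so none of its steps has a fresh blank as an end. Thus every active step of~$H$ is an active step of~$K$ at a register outside~$J$. It follows that~$H$ is tame.

We can therefore give the registers $i\in I$ the values~$\gamma_i$ one after the other, starting from~$w$ and passing only through tame states. The same holds for~$w'$, and both sequences end at the same state.
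\end{proof}

\section{The equivalence relations of a network}\label{S:Relations}

Denote by~$\Phi$ the set of all pairs of tame states one of which is obtained from the other by firing an event. For a register~$i$, denote by~$\rho_i$ the set of all pairs of tame states that agree outside~$\set{i}$. For $x\in L$, define
 \begin{equation}\label{Eq:theta}
 \theta_x=\text{the equivalence relation on~$\Omega$ generated by }
 \Phi\cup\bigcup_{\chi(i)\leq x}\rho_i\,.
 \end{equation}
The map $x\mapsto\theta_x$ is isotone. We shall prove that it is a lattice embedding.

Let~$w$ be a tame state and let~$s$ be a participant of a label~$\ell$. By Lemma~\ref{L:Fresh}, there is $j\in Q$ such that both values $(\ell,j,-)$ and $(\ell,j,+)$ of~$s$ are fresh for~$w$. We call the set of these two values a \emph{fresh $\ell$-pair} at~$s$. By the definition of freshness,
 \begin{equation}\label{Eq:Pair}
 \parbox{.8\textwidth}{if an event active in~$K(w)$ has a step at~$s$ with an end in a fresh $\ell$-pair, then its label is~$\ell$, and that step is the naming step joining the two members of the pair.}
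 \end{equation}

\begin{lemma}\label{L:Task}
Let $\tau=(t,S,c)$ be a task, and let $\theta\in\Eq\Omega$ contain~$\Phi$ and all~$\rho_s$ for $s\in S$. Then~$\theta$ contains both~$\rho_t$ and~$\rho_c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:OneByOne}, any two tame states that agree outside~$S$ are $\theta$-related.

\smallskip\noindent\emph{Claim 1. Let~$w$ be tame, with $w_t=(v,p)$, and let~$v'$ be fresh for~$w$ at~$t$. Then~$w$ is $\theta$-related to a tame state that takes the value $(v',p+1)$ at~$t$ and agrees with~$w$ outside $S\cup\set{t}$.}
\smallskip

Put $K=K(w)$, $\ell=(\tau,v,v',1)$, and $e=(\ell,p)$. Let~$H$ be obtained from~$K$ by adding $(v',p+1)$ to~$K_t$, and by replacing~$K_s$ with a fresh $\ell$-pair for each $s\in S$. As~$v'$ is fresh, $H$ satisfies~(T3).

Let $f\neq e$ be an event active in~$H$. By~\eqref{Eq:Unique} its label is not~$\ell$, so a name that witnesses its activity belongs to~$K$. By the freshness of~$v'$, the new value of~$t$ is not an end of a step of~$f$. Hence~$f$ is active in~$K$, and, by~\eqref{Eq:Pair}, it has no step at a cell of~$S$ that is active in~$H$.

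So the active steps of~$H$ are some active steps of~$K$ at registers outside~$S$, the clock step of~$e$, and one naming step of~$e$ at each sponsor. Thus~$H$ is closed. The clock step of~$e$ adds a leaf to the tree~$K_t$, so~(T1) holds. In the incidence graph, $e$ is a new vertex, all of whose neighbors other than~$t$ are leaves, so~(T2) holds. Therefore~$H$ is tame.

Now change~$w$ on~$S$ to the negative members of the chosen pairs, and then fire~$e$ forward. Both resulting states lie in~$H$. This proves Claim~1.

Let $(w,w')\in\rho_t$. By repeated use of Claim~1, the state~$w$ is $\theta$-related to a tame state~$w''$ that agrees with~$w'$ outside $S\cup\set{t}$ and has the same counter at~$t$ as~$w'$. Apply Claim~1 to both~$w'$ and~$w''$, with a number that is fresh for both. The two resulting states agree outside~$S$, so they are $\theta$-related. Thus $\rho_t\subseteq\theta$. By Lemma~\ref{L:OneByOne}, any two tame states that agree outside $S\cup\set{t}$ are now known to be $\theta$-related.

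\smallskip\noindent\emph{Claim 2. Let~$w$ be tame and let~$\gamma$ be a blank of~$c$ that is fresh for~$w$. Then~$w$ is $\theta$-related to a tame state that takes the value~$\gamma$ at~$c$ and agrees with~$w$ outside $S\cup\set{t,c}$.}
\smallskip

Put $K=K(w)$. Pick~$p$ such that $(\alpha_c(p),\beta_c(p))=(w_c,\gamma)$, and distinct numbers~$v$ and~$v'$ that are fresh for~$w$ at~$t$. Put $\ell=(\tau,v,v',0)$ and $e=(\ell,p)$. Let~$H$ be obtained from~$K$ by replacing~$K_t$ with $\set{(v,p),(v',p)}$, replacing~$K_s$ with a fresh $\ell$-pair for each $s\in S$, and adding~$\gamma$ to~$K_c$. Then~$H$ satisfies~(T3).

Let $f\neq e$ be active in~$H$. As before, its label is not~$\ell$, and a name that witnesses its activity belongs to~$K$. As~$v$ and~$v'$ are fresh, the clock of~$f$ is not~$t$. Hence~$f$ is active in~$K$. By~\eqref{Eq:Pair} and the freshness of~$\gamma$, all steps of~$f$ that are active in~$H$ are active steps of~$K$, at registers outside $S\cup\set{t}$.

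The label~$\ell$ has no name in~$K$, so no naming step of~$e$ at~$c$ is active in~$H$. The active steps of~$e$ are thus its clock step, its writing step, and one naming step at each sponsor. So~$H$ is closed. The writing step adds the leaf~$\gamma$ to the tree~$K_c$, so~(T1) holds. In the incidence graph, $e$ is a new vertex, all of whose neighbors other than~$c$ are leaves, so~(T2) holds. Therefore~$H$ is tame.

Change~$w$ at~$t$ to $(v,p)$, and on~$S$ to the negative members of the chosen pairs. Then fire~$e$ forward, using its writing step at~$c$. Both resulting states lie in~$H$. This proves Claim~2.

Finally, let $(w,w')\in\rho_c$. Apply Claim~2 to~$w$ and to~$w'$, with a blank that is fresh for both. The two resulting states agree outside $S\cup\set{t}$, so $(w,w')\in\theta$.
\end{proof}

\begin{corollary}\label{C:Join}
The equality $\theta_{x\vee y}=\theta_x\vee\theta_y$ holds for all $x,y\in L$.
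\end{corollary}

\begin{proof}
Put $\theta=\theta_x\vee\theta_y$. By Lemma~\ref{L:Task}, the set of all cells~$c$ such that $\rho_c\subseteq\theta$ satisfies the hypotheses of~(N2). Hence it contains all cells of color at most $x\vee y$. A clock~$t$ of color at most $x\vee y$ occurs in a task, whose sponsors have color at most $x\vee y$ by~\eqref{Eq:Task}. So $\rho_t\subseteq\theta$, again by Lemma~\ref{L:Task}. Therefore $\theta_{x\vee y}\subseteq\theta$, and the converse holds by isotonicity.
\end{proof}

We turn to meets. A register~$i$ is \emph{$x$-frozen} if $\chi(i)\nleq x$. By~\eqref{Eq:Task}, if some participant of an event is $x$-frozen, then so is its clock. If the clock is $x$-frozen, then so is at least one sponsor.

\begin{lemma}\label{L:Frozen}
Let $(w,w')\in\theta_x$ and put $K=K(w)$.
\begin{enumerate}
\item For each $x$-frozen register~$i$, the value~$w'_i$ belongs to~$K_i$. Denote by~$\Pi_i$ the path from~$w_i$ to~$w'_i$ in the tree~$K_i$.

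\item Let~$i$ be an $x$-frozen participant of an event~$e$ with clock~$t$. Then~$\Pi_i$ uses a step of~$e$ if and only if~$\Pi_t$ does, and in that case they use these steps in the same direction.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a sequence of states from~$w$ to~$w'$ in which consecutive states are related by one of the generators in~\eqref{Eq:theta}. For each pair of consecutive states that we regard as a member of~$\Phi$, fix the event and the direction of the firing.

We show by induction along the sequence that the values of the $x$-frozen registers stay in~$K$. These values can change only through the firing of an event~$f$ whose clock is $x$-frozen. Then~$f$ also has an $x$-frozen sponsor. Before the firing, the values of this sponsor and of the clock belong to~$K$, so~$f$ is active in~$K$. Hence each $x$-frozen register that moves does so along an active step. As~$K$ is closed, it stays in~$K$. This proves~(1).

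By~(T2), the event~$e$ has at most one active step at~$i$. If it has none, then, by the previous paragraph, $e$ is never fired. If it has one, then the walk of~$i$ in the tree~$K_i$ traverses that step exactly when~$e$ is fired, and in the direction of the firing. In both cases, the number of forward firings of~$e$ minus the number of backward firings is $1$, $-1$, or~$0$, according as~$\Pi_i$ uses a step of~$e$ forward, backward, or not at all. The same argument applies to~$t$, and~(2) follows.
\end{proof}

The next lemma says that the participants that are not frozen can always be brought into position for a firing.

\begin{lemma}\label{L:Fire}
Let~$w$ be tame, let~$e$ be active in $K=K(w)$, and let $z\in L$. Let~$I$ consist of the clock of~$e$ and the $z$-frozen participants of~$e$. Let~$u$ and~$u'$ be states lying in~$K$ that agree outside~$I$, and suppose that $u_i\to u'_i$ is a step of~$e$ for each $i\in I$. Then $(u,u')\in\theta_z$.
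\end{lemma}

\begin{proof}
Let~$\ell$ be the label of~$e$, and let~$P$ be the set of participants of~$e$ outside~$I$. Let~$H$ be obtained from~$K$ by replacing~$K_s$ with a fresh $\ell$-pair for each $s\in P$. By~\eqref{Eq:Unique}, no event with label~$\ell$ other than~$e$ is active in~$H$ or in~$K$. So every event active in~$H$ is active in~$K$. By~\eqref{Eq:Pair}, the only step at a cell $s\in P$ that can be active in~$H$ is the naming step of~$e$ joining the two chosen names. Hence~$H$ is closed and satisfies~(T1) and~(T3). Its incidence graph is a subgraph of the graph obtained from that of~$K$ by deleting all edges at~$P$ and then attaching each $s\in P$ to~$e$ as a leaf. So~$H$ is tame.

Change~$u$ on~$P$ to the negative members of the chosen pairs, and change~$u'$ on~$P$ to the positive members. The two new states lie in~$H$, and the second is obtained from the first by firing~$e$ forward. All cells of~$P$ have color at most~$z$, so, by Lemma~\ref{L:OneByOne}, the new states are $\theta_z$-related to~$u$ and~$u'$, respectively.
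\end{proof}

\begin{lemma}\label{L:Meet}
The equality $\theta_{x\wedge y}=\theta_x\cap\theta_y$ holds for all $x,y\in L$.
\end{lemma}

\begin{proof}
Put $z=x\wedge y$. We must show that every $(w,w')\in\theta_x\cap\theta_y$ belongs to~$\theta_z$. Put $K=K(w)$. Each $z$-frozen register~$i$ is $x$-frozen or $y$-frozen. So, by Lemma~\ref{L:Frozen}(1), there is a unique path~$\Pi_i$ from~$w_i$ to~$w'_i$ in the tree~$K_i$.

Let~$E$ be the set of all events that have a step on at least one of these paths. Apply Lemma~\ref{L:Frozen}(2) to each $z$-frozen participant, using~$x$ or~$y$ as appropriate. We obtain the following, for every $e\in E$: the clock of~$e$ is $z$-frozen; the event~$e$ has a step on the path of its clock and on the path of \emph{each} of its $z$-frozen participants; and all these steps are used in the same direction.

If~$E$ is nonempty, then some $e\in E$ comes first on every path on which it occurs. Suppose otherwise, and pick $e_0\in E$. Given~$e_k$, choose a register~$i_k$ such that~$e_k$ occurs on~$\Pi_{i_k}$ but not first, and let~$e_{k+1}$ be the event that comes first on~$\Pi_{i_k}$. Then $e_{k+1}\neq e_k$ and $i_{k+1}\neq i_k$ for all~$k$. So $e_0,i_0,e_1,i_1,\dots$ is an infinite walk in the incidence graph of~$K$ that never immediately retraces an edge. This contradicts~(T2).

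For such an event~$e$, advance its clock and its $z$-frozen participants by one step along their paths, and leave all other registers unchanged. The new state lies in~$K$, and it is $\theta_z$-related to the previous one by Lemma~\ref{L:Fire}. Delete~$e$ from~$E$, delete the steps just used from the paths, and repeat the argument, always with the same box~$K$. When~$E$ is exhausted, we have reached a tame state that is $\theta_z$-related to~$w$ and agrees with~$w'$ at all $z$-frozen registers. By Lemma~\ref{L:OneByOne}, this state is $\theta_z$-related to~$w'$.
\end{proof}

\begin{theorem}\label{T:Network}
Suppose that a finite lattice~$L$ has a network with~$N$ registers and of degree at most~$d$, where $d\geq1$. Then~$L$ has a $0,1$-lattice embedding into the partition lattice of a set with at most $(40d^2)^{8N}$ points.
\end{theorem}

\begin{proof}
By Corollary~\ref{C:Join} and Lemma~\ref{L:Meet}, the map $x\mapsto\theta_x$ is a lattice homomorphism from~$L$ to~$\Eq\Omega$. Let~$w$ be a state in which every cell holds a blank. No event is active in the box of singletons~$\set{w_i}$, so~$w$ is tame and this box is~$K(w)$.

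Suppose that $x\nleq y$. Let~$w'$ be obtained from~$w$ by putting another blank into a cell of color~$x$. Then~$w'$ is tame and $(w,w')\in\theta_x$, while $(w,w')\notin\theta_y$ by Lemma~\ref{L:Frozen}(1). So our homomorphism is one-to-one.

By Lemma~\ref{L:OneByOne}, $\theta_1=\Omega\times\Omega$. Passing to~$\Omega/\theta_0$, we obtain an embedding that preserves both bounds. Finally, $\card\Omega\leq q^{8N}$.
\end{proof}

\section{Lattices that require exponentially many points}\label{S:Lower}

Let $x<y$ in a finite lattice. To \emph{insert} an element between~$x$ and~$y$ is to add a new element whose only lower cover is~$x$ and whose only upper cover is~$y$. The result is again a lattice, with the original one as a sublattice.

\begin{example}\label{Ex:Lower}
For each $k\geq0$, there is a lattice~$L_k$ with $5k+2$ elements, each of which has at most three upper covers, such that $\mu(L_k)\geq2^{k+1}$.
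\end{example}

\begin{proof}
Start with a chain $u_0<u_1<\dots<u_{k+1}$. For $1\leq i\leq k$, insert elements~$a_i$ and~$g_i$ between~$u_{i-1}$ and~$u_{i+1}$, and then insert elements~$b_i$ and~$c_i$ between~$a_i$ and~$u_{i+1}$. The resulting lattice~$L_k$ has $5k+2$ elements, none with more than three upper covers, and
 \begin{gather}
 u_i\vee a_i=u_i\vee g_i=b_i\vee c_i=u_{i+1}\,,\label{Eq:Joins}\\
 u_i\wedge b_i=u_i\wedge c_i=g_i\wedge c_i=u_{i-1}\,.\label{Eq:Meets}
 \end{gather}

Identify~$L_k$ with a sublattice of~$\Eq X$, for some set~$X$. For $i\geq1$, call a block of~$u_i$ \emph{proper} if it is not a block of~$u_{i-1}$. We claim that, for $1\leq i\leq k$, every proper block~$B$ of~$u_{i+1}$ contains at least two proper blocks of~$u_i$.

Restrict to~$B$ all the relations occurring in~\eqref{Eq:Joins} and~\eqref{Eq:Meets}, keeping the same notation. Both equations remain valid, and now $u_i\neq u_{i+1}=B\times B$. If $a_i=b_i$, then $u_{i+1}=a_i\vee c_i=c_i$. Then~\eqref{Eq:Meets} gives $u_i=g_i=u_{i-1}$, and~\eqref{Eq:Joins} gives $u_{i+1}=u_i$, a contradiction. So there is a pair $(r,s)\in b_i\setminus a_i$.

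Suppose that~$B$ contains at most one proper block of~$u_i$. By~\eqref{Eq:Joins}, there is a path from~$r$ to~$s$ whose edges belong to $u_i\cup a_i$. A block of~$u_i$ that is not proper lies within a block of~$a_i$. Hence the path meets a proper block~$P$, and its first and last points~$r'$ and~$s'$ in~$P$ satisfy $(r,r'),(s',s)\in a_i$. It follows that
 \[
 (r',s')\in b_i\cap u_i=u_{i-1}\subseteq a_i\,,
 \]
so $(r,s)\in a_i$, a contradiction. This proves the claim.

As $u_k<u_{k+1}$, the relation~$u_{k+1}$ has a proper block. By the claim, $u_1$ has at least~$2^k$ proper blocks, and each of them has at least two points.
\end{proof}

\section{Embedding finite lattices}\label{S:Embed}

It remains to supply small networks.

\begin{theorem}\label{T:General}
Every lattice with $n\geq2$ elements has a $0,1$-lattice embedding into the partition lattice of a set with at most $n^{160n}$ points.
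\end{theorem}

\begin{proof}
Take the elements of the lattice as cells, each being its own color. For each element~$u$ that is the join of two incomparable elements, take one clock~$t_u$ of color~$u$. The tasks are all triples $(t_{a\vee b},\set{a,b},c)$, where~$a$ and~$b$ are incomparable, $c\leq a\vee b$, and $c\notin\set{a,b}$. Conditions~(N1) and~(N2) are immediate. There are at most~$2n$ registers and at most $n^3/2$ tasks. So Theorem~\ref{T:Network} applies with $d=\lfloor n^3/2\rfloor$, and $40d^2\leq10n^6\leq n^{10}$.
\end{proof}

The logarithmic factor in the exponent comes from registers that occur in many tasks. It disappears for lattices with few covers.

\begin{theorem}\label{T:Bounded}
Let~$L$ be a lattice with $n\geq2$ elements, each of which has at most~$\Delta$ upper covers. Then~$L$ has a $0,1$-lattice embedding into the partition lattice of a set with at most $2^{480\Delta^2n}$ points.
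\end{theorem}

\begin{proof}
List the following implications: $\set{a,b}\Rightarrow a\vee b$, whenever~$a$ and~$b$ are distinct upper covers of a common element, and $\set{a}\Rightarrow c$, whenever~$a$ covers~$c$. Their number~$r$ is at most $n\Delta(\Delta+1)/2\leq\Delta^2n$, and every element of~$L$ occurs in one of them.

For each occurrence of an element~$x$ in an implication, create a separate cell of color~$x$. Each implication then becomes an implication between cells. Whenever a color has at least two cells, arrange these cells in a cycle, and add an implication from each one to the next. Finally, turn every implication $S\Rightarrow c$ into a task, by giving it a clock of its own, of color $\bigvee\chi[S]$. There are at most~$3r$ cells and at most~$4r$ clocks, and no register occurs in more than three tasks. Condition~(N1) holds.

Let~$C$ be a set of cells as in~(N2). Because of the cycles, $C$ consists of all cells whose color belongs to a certain subset~$D$ of~$L$. Because of the listed implications, $D$ is a lower subset that satisfies the hypothesis of Lemma~\ref{L:Covers}. As $x,y\in D$, we get $x\vee y\in D$, which proves~(N2). Theorem~\ref{T:Network} now gives the bound $360^{56r}\leq2^{480r}$.
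\end{proof}

For $n\geq2$, put $k=\lfloor(n-2)/5\rfloor$ and add $n-5k-2$ new top elements to~$L_k$, one after the other. We obtain a lattice with~$n$ elements, each with at most three upper covers, that needs at least $2^{\lfloor(n+3)/5\rfloor}$ points. Together with Theorems~\ref{T:General} and~\ref{T:Bounded}, this gives the following.

\begin{corollary}\label{C:Main}
The following statements hold:
\begin{enumerate}
\item $2^{\lfloor(n+3)/5\rfloor}\leq M(n)\leq n^{160n}$ for all $n\geq2$. In particular, $M(n)=2^{n^{1+o(1)}}$.

\item For each fixed $\Delta\geq3$, the maximum of~$\mu(L)$, over all $n$-element lattices~$L$ whose elements have at most~$\Delta$ upper covers, is $2^{\Theta(n)}$.
\end{enumerate}
\end{corollary}

We have not been able to close the remaining gap in~(1). It is open whether there is an absolute constant~$C$ such that every lattice with~$n$ elements embeds into the partition lattice of a set with at most~$C^n$ points.

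\end{document}
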